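\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\newenvironment{exam}{\begin{ex}\rm}{\end{ex}}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\one{\mathbf 1}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\cO{\mathcal O}

\begin{document}

\title{Rational and polynomial superintegrability under transformation of the St\"ackel matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov conjectured that a superintegrable St\"ackel system stays superintegrable when its separated momenta are divided by integers. We prove this for integrals rational in the momenta, with any number of degrees of freedom and arbitrary analytic St\"ackel matrices and potentials. The proof shows that all such integrals come from addition in a commutative algebraic group. For polynomial integrals the conjecture is false. We find how many of them survive a generic transformation and characterize all counterexamples with two degrees of freedom.
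\end{abstract}

\section{Introduction}

Many superintegrable systems come in families labelled by integers. Oscillators with commensurable frequencies and the Tremblay--Turbiner--Winternitz systems \cite{ttw} are the standard cases. Each of these families arises from one of its members by rescaling the momenta conjugate to the variables of separation. This paper determines what such a rescaling does to the integrals of an arbitrary St\"ackel system.

Let $U=U_1\times\cdots\times U_n$, $n\geq2$, be a product of connected Riemann surfaces, each with a nonzero meromorphic differential $du_j$. Discs give the local theory, cylinders allow angular coordinates, and compact curves give systems with algebraic coefficients. A St\"ackel system is defined by the separated relations
\begin{equation}\label{sep}
p_j^2=\phi_j\equiv\sum_{i=1}^n I_iS_{ij}(u_j)-V_j(u_j)\,,\qquad j=1,\ldots,n,
\end{equation}
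where $S_{ij}$ and $V_j$ are meromorphic on $U_j$ and $\det S\not\equiv0$. Solving them gives $n$ functions $I_i$ in involution, and the Hamiltonian is $I_1$. We assume that its metric is nondegenerate, that is, $g_j=(S^{-1})_{j1}\not\equiv0$ for all $j$.

For nonzero rational numbers $k=(k_1,\ldots,k_n)$ the transformation
\begin{equation}\label{trans}
S\to S\cdot\mathrm{diag}(k_1^2,\ldots,k_n^2)\,,\qquad V_j\to k_j^2V_j
\end{equation}
turns (\ref{sep}) into $y_j^2=\phi_j$ with $y_j=p_j/k_j$, and gives the Hamiltonian
\[
H_k=I_1=\sum_{j=1}^n g_j\,(y_j^2+V_j)\,.
\]
The original system has $k=\one=(1,\ldots,1)$. Let $n+r(k)$ be the largest number of functionally independent integrals of $H_k$ that are rational in the momenta, with coefficients meromorphic on $U$. Let $n+s(k)$ be the same number for polynomial integrals. Thus $0\leq s(k)\leq r(k)\leq n-1$. For real systems, real integrals are obtained by taking real and imaginary parts.

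In 2018 Tsiganov conjectured that (\ref{trans}) with integer $k_j$ preserves superintegrability, and verified special cases with $n=2,3$ \cite[Proposition 1]{ts1}. (The potentials are printed there with the factor $k_j$, but the transformed separated relations and the examples correspond to $k_j^2$.) He later confirmed the conjecture for systems whose quadratures are holomorphic Abelian integrals on one elliptic \cite{ts2,ts3} or hyperelliptic \cite{ts4} curve. The transformed integrals in these papers are rational or algebraic in the momenta. Families with logarithmic quadratures and polynomial integrals had been constructed by Kalnins, Kress and Miller \cite{kkm}.

All these works start from a given addition theorem. We know of no earlier result that starts from superintegrability alone, or that decides whether the rational integrals of \cite{ts2,ts3,ts4} can be replaced by polynomial ones. We prove the following.
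\begin{itemize}
\item Every additional rational integral of a St\"ackel system is an algebraic function of the $I_i$ and of a sum $P_1+\cdots+P_n$ in a commutative algebraic group $G$, where $P_j$ depends only on $u_j$ and the $I_i$ (Propositions \ref{add} and \ref{rat}).
\item $r(k)=r(\one)$ for all $k$. So the conjecture holds for rational integrals, and the degree of superintegrability is preserved exactly (Proposition \ref{rat}).
\item $s(k)$ is at least the dimension of the largest linear quotient of $G$. Equality holds as soon as each ratio $|k_j/k_l|$ avoids one exceptional value (Proposition \ref{pol}).
\item For $n=2$, polynomial superintegrability is lost exactly when the trajectories are given by Euler's equation on an elliptic curve (Proposition \ref{two}).
\end{itemize}
In particular, the transformation can destroy all $n-1$ additional polynomial integrals of the Smorodinsky--Winternitz system.

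\section{Superintegrable St\"ackel systems}

Trajectories of $H_k$ are the level curves of $I_1,\ldots,I_n$ and of the angle variables
\[
\omega_i=\sum_{j=1}^n k_j\int\frac{S_{ij}\,du_j}{y_j}\,,\qquad i=2,\ldots,n.
\]
Euler, Abel and Jacobi found algebraic integrals of such equations by means of addition theorems; see \cite{ts0,ts4} for their use in mechanics. In this section we prove the converse: additional integrals force an addition theorem. The functions $S_{ij}$ and $V_j$ are not assumed to be algebraic.

Let $M_j$ and $M$ be the fields of meromorphic functions on $U_j$ and $U$. Put $L=M(y_1,\ldots,y_n)$, a finite extension of $M(I)=M(I_1,\ldots,I_n)$. Inside an algebraic closure $\bar L$, let
\[
K=\overline{\C(I)}\,,\qquad L_j=\overline{M_j(I)}\,.
\]
Let $D_j$ be the derivative in $u_j$ with the $I_i$ and the other $u_l$ fixed. The elements of $\bar L$ killed by all $D_l$ form $K$, and those killed by all $D_l$ with $l\neq j$ form $L_j$. Up to a factor $2$, the Hamiltonian vector fields of the $I_i$ are
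\begin{equation}\label{T}
T_i=\sum_j k_j^{-1}(S^{-1})_{ji}\,y_jD_j\,,\qquad\mbox{so that}\qquad y_jD_j=k_j\sum_iS_{ij}T_i\,.
\end{equation}
They commute and preserve the ring $M[y]$.

Let $\A_k$ be the kernel of $T_1$ in $\bar L$, the field of algebraic integrals. It is stable under all $T_i$. If $X\in\A_k$ is algebraic over a subfield stable under $T_1$, then the coefficients of its minimal polynomial over that subfield are integrals too. In particular, $\A_k$ is the algebraic closure of the field $\A_k\cap L$ of rational integrals.

We need two lemmas. For polynomial integrals of two-dimensional metrics, the algebraic dependence in the first one is due to Matveev \cite{mat}. Our proof combines Siegel's counting argument \cite{sie} with the finite type property of relative Killing tensors, for which see Kruglikov \cite{kru}.

\begin{lem}\label{dep}
Algebraically independent rational integrals are functionally independent. Hence $\A_k$ has transcendence degree $r(k)$ over $K$, and $T_1,\ldots,T_n$ span the derivations of $\A_k$ over $K$.
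\end{lem}

\begin{proof}
Suppose that the integrals $X_1,\ldots,X_m$ are algebraically independent but have functional rank $m'<m$. Write them with a common denominator $B$, and let $e\geq1$ bound the degrees in $p$ of $B$ and of the numerators. Choose a generic point $(u^0,p^0)$. Near it, the $X_a$ depend on only $m'$ local coordinates.

Polynomials $\Phi$ of degree at most $N$ in $m$ variables form a space of dimension $\binom{N+m}{m}$. Vanishing of $\Phi(X)$ to order greater than $2eN$ at $(u^0,p^0)$ imposes at most $(2eN+1)^{m'}$ linear conditions. So for large $N$ some $\Phi\neq0$ satisfies them. Then $A=B^N\Phi(X)$ is a nonzero polynomial in $p$ of degree at most $eN$, and all its coefficients vanish at $u^0$ to order greater than $eN$.

Take the part of $A$ of highest degree $b$ in $p$, and let $A_0$ be its part of lowest degree $a$ in $x=u-u^0$. Then $a>eN\geq b$. In the identity $B\{H_k,A\}=NA\{H_k,B\}$, the terms of highest degree in $p$ and of degree $a-1$ in $x$ give
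\[
\sum_j q_j\frac{\partial A_0}{\partial x_j}=0\,,\qquad q_j=g_j(u^0)k_j^{-2}p_j\,.
\]
The operators $q\cdot\partial_x$ and $x\cdot\partial_q$ generate an action of $sl_2$ on homogeneous polynomials of degree $a+b$ in $(x,q)$. So $A_0$ is a highest weight vector of weight $b-a<0$ in a finite-dimensional module, which is impossible.

Finally, if $X_1,\ldots,X_{r(k)}$ is a transcendence basis of $\A_k\cap L$ over $\C(I)$, then the matrix $(D_jX_a)$ has rank $r(k)$. By (\ref{T}), so does $(T_iX_a)$.
\end{proof}

The first part of the next lemma is the generalized Albanese construction \cite{ser,fw}. The second part is an argument of the kind used by Ax \cite{ax}. Below, $\Omega^1$ denotes K\"ahler differentials.

\begin{lem}\label{alb}
Let $E\supset K$ be a field and let $\eta_1,\ldots,\eta_r\in\Omega^1_{E/K}$ be closed. There are a connected commutative algebraic group $G$ over $K$, invariant $1$-forms $\xi_a$ on $G$ and a point $P\in G(E)$ with $P^*\xi_a=\eta_a$.

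Suppose that $\dim G$ is minimal. Let $K\subset K'\subset E'$ be fields with $K'$ algebraically closed, and let $Q\in G(E')$. If all $Q^*\xi_a$ vanish in $\Omega^1_{E'/K'}$, then $Q\in G(K')$.
\end{lem}

\begin{proof}
The $\eta_a$ are regular closed forms on a smooth affine variety $Y$ with $K(Y)\subset E$. The map from $Y$ to its semi-abelian Albanese variety induces an isomorphism on the first de Rham cohomology. Pull back to this group the universal vector extension of its abelian quotient. On the resulting group $G_0$, every class of degree one is represented by an invariant form. Since $Y$ is affine, the map lifts to $G_0$, and each $\eta_a$ differs from the pull-back of an invariant form by an exact form $df_a$. So $G=G_0\times\mathbb G_a^r$ will do.

The largest connected subgroup of $G_{K'}$ on which all $\xi_a$ vanish is invariant under $\mathrm{Aut}(K'/K)$, so it is defined over $K$. The $\xi_a$ descend to the quotient, and by minimality this subgroup is trivial. Now let $\Gamma$ be the locus of $Q$ over $K'$. The $\xi_a$ vanish on $\Gamma$. Hence they vanish on the connected subgroup generated by $\Gamma-\Gamma$, which is the image of a power of $\Gamma$ under an alternating sum. So $\Gamma$ is a point.
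\end{proof}

Let $\mathfrak g$ be the Lie algebra of $G$. For $Q\in G(\bar L)$ and a derivation $D$ over $K$, the logarithmic derivative $D\log Q\in\mathfrak g\otimes\bar L$ is defined by $\xi(D\log Q)=(Q^*\xi)(D)$ for all invariant forms $\xi$. It is additive in $Q$, and it vanishes exactly when $D$ kills the coordinates of $Q$. Also $D_lD_j\log Q=D_jD_l\log Q$.

Call $u_j$ \emph{ignorable} if $\phi_j$ is a function of $u_j$ times an element of $\C[I]$. Equivalently, $\phi_j$ divides $D_j\phi_j$ in $M[I]$. Let $F_j\subset M_j$ be the field generated over $\C$ by $S_{1j},\ldots,S_{nj},V_j$ and their derivatives.

\begin{prop}\label{add}
There are a connected commutative algebraic group $G$ over $K$ of dimension $r=r(\one)$, vectors $c_2,\ldots,c_n$ spanning $\mathfrak g$, and points $P_j\in G(L_j)$ such that
\begin{equation}\label{main}
D_j\log P_j=\sum_{i=2}^n c_i\,\frac{S_{ij}}{y_j}\,,\qquad j=1,\ldots,n.
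\end{equation}
If $u_j$ is not ignorable, $P_j$ can be taken algebraic over $F_j(I)$.
\end{prop}

\begin{proof}
Put $k=\one$. Consider the composite fields $\Lambda=KL$ and $E=K(\A_\one\cap L)$.

\step{Step 1. The group.} By Lemma \ref{dep}, some $r$ of the $T_i$ form a basis of the derivations of $E$ over $K$. They commute, so the dual forms $\eta_1,\ldots,\eta_r$ are closed. Every $T_i$ commutes with this basis, so $c_{ai}=\eta_a(T_i)$ lies in $K$. Also $c_{a1}=0$. By (\ref{T}),
\begin{equation}\label{eta}
\eta_a(D_j)=\sum_{i\geq2}c_{ai}S_{ij}/y_j\,.
\end{equation}
Take $G$, $\xi_a$ and $P\in G(E)$ from Lemma \ref{alb}, with $\dim G$ minimal, and put $v_j=D_j\log P$. The coordinates of $P$ are integrals, so
\begin{equation}\label{flow}
\sum_jg_jy_jv_j=0\,.
\end{equation}
In the next two steps we find $P_j\in G(L_j)$ with $D_j\log P_j=v_j$.

\step{Step 2. Non-ignorable coordinates.} Here we use the turning point $\phi_j=0$, which moves with $u_j$. If $f\in M(I)$ has order $m\in\mathbb Z$ along the prime $\phi_j$, then
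\begin{equation}\label{ord}
D_jf\pm\frac12\,f\,\frac{D_j\phi_j}{\phi_j}\qquad\mbox{has order exactly }m-1,
\end{equation}
because $m\pm\frac12\neq0$ and $\phi_j$ does not divide $D_j\phi_j$.

Let $\Lambda'$ be generated over $M(I)$ by $K$ and the $y_l$ with $l\neq j$. It has a basis $\{\kappa\}$ over $M(I)$ with $D_j\kappa=0$. If $y_j=\sum f_\kappa\kappa$, then $D_jf_\kappa=\frac12f_\kappa D_j\phi_j/\phi_j$, contrary to (\ref{ord}). So $y_j\notin\Lambda'$, and $y_j\to-y_j$ defines an automorphism $\sigma$ of $\Lambda$ over $\Lambda'$. It commutes with all $D_l$.

The form $\theta=\eta_a-\sigma\eta_a$ is closed, so its Lie derivative along $D_j$ is $d(\theta(D_j))$. By (\ref{eta}), $\theta(D_j)$ is algebraic over $KF_j$. Hence the image $\bar\theta$ of $\theta$ in $\Omega^1_{\Lambda/KF_j}$ has zero Lie derivative.

A transcendence basis $\{t_\beta\}$ of $M$ over $F_j$ gives a basis $\{dt_\beta\}$ of this space. Since $\bar\theta$ is odd under $\sigma$, it is a finite sum
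\[
\bar\theta=\sum_{\kappa,\beta}\kappa\,y_jf_{\kappa\beta}\,dt_\beta\,,\qquad f_{\kappa\beta}\in M(I)\,.
\]
The Lie derivative $d(D_jt_\beta)$ of $dt_\beta$ is a combination of the $dt_\gamma$ with coefficients in $M$. Therefore
\[
D_jf_{\kappa\beta}+\frac12\,f_{\kappa\beta}\frac{D_j\phi_j}{\phi_j}\in\sum_\gamma Mf_{\kappa\gamma}\,.
\]
For a nonzero $f_{\kappa\beta}$ of least order this contradicts (\ref{ord}). So $\bar\theta=0$ for every $a$.

By Lemma \ref{alb}, the point $Q=P-\sigma P$ is algebraic over $F_j(I)$. For $l\neq j$ we get $D_l\log Q=0$, that is, $\sigma v_l=v_l$. Then (\ref{flow}) gives $\sigma v_j=-v_j$, so $D_j\log Q=2v_j$. Take for $P_j$ any point with $2P_j=Q$.

\step{Step 3. Ignorable coordinates.} Work with germs at a generic point $(u^*,I^*)$, and choose the local coordinate $u_j$ so that $\phi_j$ has constant coefficients. A small shift $\tau$ of $u_j$ commutes with all $T_i$, and it takes local algebraic integrals to local algebraic integrals. The forms $(\tau P-P)^*\xi_a$ vanish on each $T_i$, since $\tau c_{ai}=c_{ai}$. By Lemma \ref{dep}, applied on a small polydisc, these forms are zero. By Lemma \ref{alb}, $\tau P-P\in G(K)$.

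So each $v_l$ is invariant under the shifts, and $D_lv_j=D_jv_l=0$ for $l\neq j$. Define $P_j$ by putting $u_l=u_l^*$ in $P$ for all $l\neq j$. Its coordinates are algebraic over $M_j(I)$. Since $v_j$ does not depend on the frozen variables, $D_j\log P_j=v_j$.

\step{Step 4. The dimension.} Let $W\subset\mathfrak g\otimes\bar L$ be spanned by $v_1,\ldots,v_n$, or equivalently by the $T_i\log P$. By Step 1, $\dim W\leq r$. All coefficients in (\ref{flow}) are nonzero, so for each $j$ the space $W$ is spanned by the $v_l$ with $l\neq j$. These vectors are killed by $D_j$. Hence the reduced echelon basis of $W$ is killed by every $D_j$, and $W=W_0\otimes\bar L$ for a subspace $W_0\subset\mathfrak g$.

Let $\Gamma$ be the locus of $P$ over $K$. By Lemma \ref{dep}, an invariant form annihilating $W_0$ vanishes on $\Gamma$. So it vanishes on the subgroup generated by $\Gamma-\Gamma$, and this subgroup has dimension at most $r$. It contains a translate of $P$ by a point of $G(K)$, so minimality gives $\dim G\leq r$.

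The $\eta_a$ are independent, so $\dim G=r$ and the $\xi_a$ are a basis of the invariant forms. Define $c_i\in\mathfrak g$ by $\xi_a(c_i)=c_{ai}$. These vectors span $\mathfrak g$, and (\ref{eta}) becomes (\ref{main}).
\end{proof}

\begin{exam}\textbf{- Two degrees of freedom}
\par\noindent
If $n=2$ and $r=1$, then $G$ is the additive group, the multiplicative group or an elliptic curve. Up to a common factor from $K$, the two quadratures in $\omega_2$ are then elements of $L_1$ and $L_2$, or logarithms of such elements, or integrals of the first kind on one elliptic curve with such elements as upper limits. These are the mechanisms used in \cite{ts1}. Proposition \ref{add} shows that there are no others.
\end{exam}

\section{Transformation of the St\"ackel matrix}

Multiplying $k$ by a common factor only rescales the $T_i$, so we may take all $k_j$ to be integers. In Propositions \ref{rat} and \ref{pol}, $G$, $c_i$ and $P_j$ are any data as in the first sentence of Proposition \ref{add}. Put
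\[
P^{k}=k_1P_1+\cdots+k_nP_n\in G(\bar L)\,.
\]

\begin{prop}\label{rat}
For every $k$ we have $r(k)=r(\one)$. The point $P^k$ is a generic point of $G$, and $\A_k$ is the algebraic closure of $K(P^k)$.
\end{prop}

\begin{proof}
Put $c_1=0$. By (\ref{T}) and (\ref{main}),
\begin{equation}\label{lin}
T_i\log P^k=\sum_{j,m}(S^{-1})_{ji}S_{mj}\,c_m=c_i\,.
\end{equation}
For $i=1$ this says that the coordinates of $P^k$ are integrals of $H_k$. Since the $c_i$ span $\mathfrak g$, the point $P^k$ is generic. By Lemma \ref{dep}, $r(k)\geq r(\one)$.

Now $H_k$ is itself a St\"ackel system, and the multipliers $1/k_j$ take it back to $H_\one$. This gives the opposite inequality. So $\A_k$ and $K(P^k)$ have the same transcendence degree.
\end{proof}

Explicit rational integrals are the coefficients of the minimal polynomials over $L$ of the coordinates of $P^k$.

We turn to polynomial integrals. The largest linear quotient of $G$ has the form $\mathbb G_a^{\nu_1}\times\mathbb G_m^{\nu_2}$, and every regular function on $G$ comes from this quotient \cite{ros}. Put $\nu=\nu_1+\nu_2$.

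The exceptional values of $k$ will be those for which two separated relations coincide. To make this precise, let $j<l$ and let $u_j$ be non-ignorable. Let $i$ be the largest index with $S_{ij}\neq0$, and suppose that $S_{il}\neq0$. Put $\psi_j=\phi_j/S_{ij}$ and $\psi_l=\phi_l/S_{il}$. Fix a nonconstant coefficient $a_j$ of $\psi_j\in M_j[I]$, let $a_l$ be the corresponding coefficient of $\psi_l$, and put
\[
b_j=(a_j')^2/S_{ij}\,,\qquad b_l=(a_l')^2/S_{il}\,.
\]
We call the pair $(j,l)$ \emph{resonant with ratio} $\rho>0$ if two conditions hold:
\begin{enumerate}
\item the field generated over $\C$ by $b_j$ and the coefficients of $\psi_j$ has transcendence degree one;
\item some $\C$-embedding of this field into $M_l$ sends $\psi_j$ to $\psi_l$ and $b_j$ to $\rho b_l$.
\end{enumerate}
Note that $(p_jdu_j)^2=k_j^2\psi_j\,da_j^2/b_j$. So for $\rho=k_j^2/k_l^2$ the two separated relations of $H_k$ agree when written in the coordinate $a$.

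A pair is resonant with at most one ratio, which we denote by $\rho_{jl}$. Indeed, let $e$ be the degree of $b_l$ over $\C(a_l)$. The norms of $b_j$ over $\C(a_j)$ and of $b_l$ over $\C(a_l)$ are nonzero rational functions, and their quotient is $\rho^e$.

\begin{prop}\label{pol}
For every $k$ we have $s(k)\geq\nu$. Equality holds unless $k_j^2/k_l^2=\rho_{jl}$ for some resonant pair $(j,l)$. In particular, $s(k)=r(\one)$ for all $k$ if and only if $G$ is a linear group.
\end{prop}

\begin{proof}
Let $\E_k$ be the ring of those $X\in\A_k$ whose derivatives $T_1^{m_1}\cdots T_n^{m_n}X$ span a finite-dimensional space over $K$. These are the algebraic integrals that are exponential polynomials in the angle variables. Automorphisms of $\bar L$ over $L$, and of $\A_k$ over $K(P^k)$, commute with the $T_i$. So if $X\in\E_k$, the coefficients of its minimal polynomial over $L$ or over $K(P^k)$ lie in $\E_k$.

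\step{Step 1. $\E_k$ has transcendence degree $\nu$ over $K$.} Identify $K(P^k)$ with $K(G)$. By (\ref{lin}), the $T_i$ act on it as invariant vector fields that span $\mathfrak g$. Regular functions on $G$ are polynomials in additive and multiplicative characters, so they lie in $\E_k$. A function with a pole does not, because some $T_i$ is transversal to a polar component and raises the order of the pole at each application. By Proposition \ref{rat}, $\E_k$ is therefore algebraic over the ring of regular functions.

\step{Step 2. The lower bound.} Let $X\in\E_k\cap L$, and let $B\in M[y]$ be an irreducible factor of its denominator. We claim that $B$ divides a nonzero element of $\C[I]$. If not, the order along $B$ extends to a valuation of $\bar L$ that is trivial on $K$. The derivatives of $X$ then have poles of bounded order, which forces $B\mid T_iB$ for all $i$. By (\ref{T}), $B\mid y_jD_jB$ for all $j$.

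Let $N\in M[I]$ be the product of the $2^n$ polynomials obtained from $B$ by changing the signs of the $y_j$. Then $N\mid y_jD_jN$ in $M[y]$, and by parity $N\mid D_jN$ in $M[I]$. Scale $N$ so that one coefficient is $1$. Comparing degrees and this coefficient gives $D_jN=0$ for all $j$. So $N\in\C[I]$, a contradiction.

Thus $X$ becomes a polynomial integral after multiplication by a nonzero element of $\C[I]$. With Step 1 and Lemma \ref{dep}, this gives $s(k)\geq\nu$.

\step{Step 3. Reduction of the upper bound.} Let $\B=M_1\otimes_\C\cdots\otimes_\C M_n\subset M$, and let $\F$ be its field of fractions. By Proposition \ref{rat}, a polynomial integral is algebraic over $\F(y)$. So its coefficients are killed by every derivation of $M$ over $\F$, and they are algebraic over $\F$. The coefficients of its minimal polynomial over $\F(y)$ are therefore integrals lying in $\F[y]$.

It remains to show that every integral $X\in\F[y]$ lies in $\E_k$, provided that $k_j^2/k_l^2\neq\rho_{jl}$ for all resonant pairs. Write
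\[
X=\sum_{\epsilon\in\{0,1\}^n}X_\epsilon\,y_1^{\epsilon_1}\cdots y_n^{\epsilon_n}\,,\qquad X_\epsilon\in\F[I]\,.
\]

\step{Step 4. All $X_\epsilon$ lie in $\B[I]$.} Suppose not. The ring $\B$ is a union of regular Noetherian domains, namely the tensor products of finitely generated subfields of the $M_j$. The inclusions between them are faithfully flat with regular fibres. Some coefficient of $X$ has a pole along a prime of height one in one of these domains. Let $\mathfrak p$ be a minimal prime of $\B$ over it. Then $\cO=\B_{\mathfrak p}$ is a union of discrete valuation rings with a common uniformizer $h$, so it is a discrete valuation ring. Every derivation of $\B$ preserves $\cO$, and each $M_j$ embeds in the residue field $\mathbb F$. Congruences below are modulo $h$.

Let $\Delta_j=g_j\det S$. This cofactor is a nonzero element of $\B$ and does not depend on $u_j$. Writing it as a unit times a power of $h$ and applying $D_j$, we see that
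\begin{equation}\label{cof}
\Delta_j\equiv0\quad\Longrightarrow\quad D_jh\equiv0\,.
\end{equation}
Write $X=h^{-m}X'$ with $m\geq1$, where $X'$ has coefficients in $\cO$ and $X'\not\equiv0$. The equation $\sum_jk_j^{-1}\Delta_jy_jD_jX=0$ gives
\begin{equation}\label{zeta}
\zeta X'=0\quad\mbox{in}\quad\mathbb F[I,y]/(y_j^2-\phi_j)_{j=1}^n\,,\qquad\zeta=\sum_jk_j^{-1}\Delta_j\,(D_jh)\,y_j\,.
\end{equation}
Each $\phi_j$ has degree one in $\mathbb F[I]$. There are two cases.

Suppose first that no two $\phi_j$ are proportional over $\mathbb F$. Then the ring in (\ref{zeta}) is a domain, so $\zeta=0$. By (\ref{cof}), $D_jh\equiv0$ for all $j$, and $\mathfrak p$ is stable under all $D_j$. Take a nonzero element $\sum f_\mu w_\mu$ of $\mathfrak p$, with $f_\mu\in M_1$ linearly independent over $\C$ and $w_\mu\in M_2\otimes\cdots\otimes M_n$. The Wronskian of the $f_\mu$ is invertible, so all $w_\mu$ lie in $\mathfrak p$. Repeating this with $D_2,\ldots,D_n$ gives $1\in\mathfrak p$, a contradiction.

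Suppose next that $\phi_j\equiv\lambda\phi_l$ with $j<l$. Neither coordinate is ignorable, since otherwise the two columns of $S$ would be proportional over $M$. In the notation above, $\lambda\equiv S_{ij}/S_{il}$ and $\psi_j\equiv\psi_l$. The element $a_j-a_l$ lies in $\mathfrak p$, and its derivative $a_j'$ is a unit. So it is a uniformizer, and we take $h=a_j-a_l$.

By (\ref{cof}), $\Delta_j$ is a unit. The proportionality of the two columns gives $\Delta_l\equiv-\lambda\Delta_j$. Hence
\[
\zeta=\Delta_j\bigl(k_j^{-1}a_j'y_j+\lambda k_l^{-1}a_l'y_l\bigr)\,.
\]
The ring in (\ref{zeta}) is free over $\mathbb F[I]$. Multiplying (\ref{zeta}) by the conjugate of $\zeta$, we get $k_j^{-2}(a_j')^2\phi_j\equiv\lambda^2k_l^{-2}(a_l')^2\phi_l$. This says that $b_j\equiv(k_j^2/k_l^2)\,b_l$.

Let $\delta$ be a derivation of $M_j$ over $\C(a_j)$, extended by zero to the other factors of $\B$. It kills $h$, so it preserves $\mathfrak p$. Therefore it kills every element of $M_j$ that is congruent to an element of $M_l$, and all such elements are algebraic over $\C(a_j)$. So $(j,l)$ is resonant with ratio $k_j^2/k_l^2$, contrary to our assumption.

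\step{Step 5. $X$ lies in $\E_k$.} This is a version of Levi-Civita's argument for his functional equation. By Step 4, $X$ is a finite sum of products $f_1\cdots f_n$ with $f_j\in L_j$. So for each $j$ it satisfies a monic linear differential equation in $D_j$ over $L_j$. By (\ref{T}), this equation has the form $\Phi_j(T)X=0$. Here $\Phi_j\in L_j[T_1,\ldots,T_n]$, and its leading form is a nonzero multiple of a power of $\sum_iS_{ij}T_i$.

The fields $L_j$ and $\A_k$ are linearly disjoint over $K$. Indeed, take a shortest relation $\sum f_\mu Y_\mu=0$ with $f_\mu\in L_j$, $f_1=1$, and $Y_\mu\in\A_k$ linearly independent over $K$. Applying $T_1$ gives the shorter relation $\sum(D_jf_\mu)Y_\mu=0$. So all $f_\mu$ lie in $K$, which is impossible.

It follows that $\Phi_j\in L_j\otimes_K\mathfrak a$, where $\mathfrak a\subset K[T]$ is the annihilator of $X$. The $n$ linear forms $\sum_iS_{ij}T_i$ are independent, so $\Phi_1,\ldots,\Phi_n$ generate an ideal of finite codimension in $\bar L[T]$. Hence $\mathfrak a$ has finite codimension in $K[T]$, that is, $X\in\E_k$. By Step 1, $s(k)\leq\nu$.
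\end{proof}

With two degrees of freedom we can also describe the exceptional systems.

\begin{prop}\label{two}
Let $n=2$ and $s(\one)=1$. Then $s(k)=1$ for all $k$, unless
\begin{equation}\label{euler}
\frac{S_{2j}\,du_j}{y_j}=\frac{dx_j}{z_j}\,,\qquad z_j^2=f(x_j)\,,\qquad j=1,2,
\end{equation}
for some nonconstant $x_j\in M_j$ and a polynomial $f$ of degree $3$ or $4$ without multiple roots, whose coefficients are affine in $I$. If (\ref{euler}) holds, then $H_\one$ has a third integral quadratic in the momenta, and $s(k)=0$ whenever $|k_1|\neq|k_2|$.
\end{prop}

\begin{proof}
Suppose that (\ref{euler}) holds, and write $f=f_4x^4+f_3x^3+\cdots$. Euler's integral
\[
\left(\frac{z_1-z_2}{x_1-x_2}\right)^2-f_4(x_1+x_2)^2-f_3(x_1+x_2)
\]
of the equation $dx_1/z_1+dx_2/z_2=0$ is quadratic in the momenta; see \cite{ts2}. We may take for $G$ the curve $z^2=f(x)$, so $\nu=0$. Since $s(\one)=1$, Proposition \ref{pol} gives $\rho_{12}=1$ and the last assertion.

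Now suppose that $s(k)=0$ for some $k$. By Proposition \ref{pol}, $G$ is an elliptic curve and $\rho_{12}=1$. The index $i$ in the definition of resonance is $2$, because $g_1g_2\neq0$. Let $Z$ be the smooth projective complex curve whose function field is generated by $b=b_1$ and the coefficients of $\psi=\psi_1$.

Take $a_j$ as the coordinate $u_j$. Then $S_{2j}=1/b_j$, the field $F_j$ is a copy of $\C(Z)$, and both separated relations read $y^2=\psi/b$. This equation defines a double cover $C$ of $Z$ over $K$. Put $\alpha=da/(by)$, so that $\alpha_j=S_{2j}du_j/y_j$. By Proposition \ref{add}, $P_1$ is a map from a finite cover of $C$ to $G$. It pulls an invariant form back to $\alpha$, so $\alpha$ is holomorphic on $C$.

The points $P_1$ and $P_2$ are algebraic over $\C(Z\times Z)(y)$. As in Step 3 above, there is an integral $X\in\C(Z\times Z)[y]$ of $H_\one$ with $X\notin K$. It is a nonconstant function on $C\times C$, and $dX$ is proportional to $\alpha_1+\alpha_2$. So $\alpha_1+\alpha_2$ restricts to zero on each polar component $\Sigma$ of $X$. In particular, $\Sigma$ is not a fibre of either projection.

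Hence $\Sigma$ lies over a polar curve of a coefficient of $X$. This curve in $Z\times Z$ is defined over $\C$, and on it
\[
\frac{da_1^2}{b_1\psi_1}=\frac{da_2^2}{b_2\psi_2}
\]
identically in $I$. The coefficient of $I_2$ in $\psi$ is $1$. So $\psi_1=\psi_2$, and then $a_1=a_2$ and $b_1=b_2$. Thus the curve is the diagonal, and $\Sigma$ is the graph of the involution $y\to-y$.

The polar divisor of $X$ is therefore a multiple of $\Sigma$, so $\Sigma^2=2-2\,\mathrm{genus}(C)\geq0$. Since $\alpha$ is holomorphic, $C$ has genus one. The involution changes the sign of $\alpha$, so $Z$ is rational. In a coordinate $x$ on $Z$ we have $\alpha^2=dx^2/f(x)$, where $f=b\psi\,(dx/da)^2$ is affine in $I$. As $\alpha$ has no zeros or poles on $C$, $f$ is a cubic or quartic without multiple roots.
\end{proof}

In particular, if a system with $n=2$ has a third polynomial integral but no third quadratic one, then all its transforms are polynomially superintegrable.

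\begin{exam}\textbf{- Cartesian, polar and spherical coordinates}
\par\noindent
Suppose that $\det S$ is a product of functions of one variable. Then it is a unit of $\B$, and the second case in Step 4 of the proof of Proposition \ref{pol} cannot occur. So
\[
s(k)=\nu\qquad\mbox{for all }k,
\]
and here the conjecture holds for polynomial integrals too, with arbitrary analytic potentials. This covers constant and triangular St\"ackel matrices, including those of \cite{kkm}. It also shows that, in this class, additive and multiplicative characters of $G$ give all polynomial integrals up to algebraic dependence.
\end{exam}

\begin{exam}\textbf{- Elliptic coordinates}
\par\noindent
Let $\Pi(u)=(u-e_1)\cdots(u-e_n)$ with distinct $e_m$, and let $\phi_j=\phi(u_j)$, where
\[
\phi(u)=\frac{I_1u^{n-1}+\cdots+I_n}{\Pi(u)}-\gamma_0-\sum_{m=1}^n\frac{\gamma_m}{(u-e_m)^2}\,.
\]
At $k=\one$ this is the Smorodinsky--Winternitz system in elliptic coordinates on $\mathbb R^n$. It has $2n-1$ independent quadratic integrals \cite{eva}.

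The polynomial $f=\Pi^2\phi$ has degree $2n$ or $2n-1$. It has no multiple roots over $K$. Indeed, if $f(e_m)=0$, then $f'(e_m)$ depends on $I_n$. Any other multiple root would make $I_n$ a critical value of a rational function that does not involve $I_n$.

So the curve $z^2=f(u)$ has genus $n-1$. The forms $S_{ij}du_j/y_j=u_j^{n-i}du_j/z_j$ with $i\geq2$ are a basis of its holomorphic differentials. As in \cite{ts4}, we can take for $G$ its Jacobian and for $P_j$ the Abel image of $(u_j,z_j)$. Thus $\nu=0$. All $\phi_j$ are the same rational function, so all $\rho_{jl}=1$. By Propositions \ref{rat} and \ref{pol},
\[
r(k)=n-1\,,\qquad s(k)=0\qquad\mbox{if }|k_1|,\ldots,|k_n|\mbox{ are distinct.}
\]
These systems have $2n-1$ independent rational integrals. Yet every polynomial integral, of any degree and on any open set, is a function of $I_1,\ldots,I_n$.

For $n=2$ this is the third of the three Smorodinsky--Winternitz families proposed in \cite{ts1}. Unlike the Cartesian and polar families, it is polynomially superintegrable only when $|k_1|=|k_2|$. Taking all $\gamma_m=0$ gives, in every dimension $n\geq2$, metrics that are maximally superintegrable with rational integrals but have only $n$ functionally independent Killing tensors.
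\end{exam}

\section{Conclusion}

The additional rational integrals of a St\"ackel system are governed by a commutative algebraic group $G$. Transformation (\ref{trans}) keeps this group and replaces $\sum P_j$ by $\sum k_jP_j$, so the number of rational integrals never changes. The polynomial integrals that come from the linear quotient of $G$ always survive. Further polynomial integrals can exist only when two separated relations coincide, and a generic transformation removes this coincidence.

Several questions are left open. For $n\geq3$ and resonant $k$ we have proved in general only that $\nu\leq s(k)\leq r(\one)$, and we have no analogue of Proposition \ref{two}. We have not treated smooth non-analytic data or integrals transcendental in the momenta. Finally, Proposition \ref{add} reduces the classification of superintegrable St\"ackel systems to equations (\ref{main}), each in one variable, but we have not solved these equations in general.

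\end{document}
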